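# Half-integer levels and dense fractional spectra of impenetrable Bose mixtures in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two ideal bosons and an impenetrable third particle in a one-dimensional harmonic trap are known to have integer and half-integer energies. We determine what replaces this result for arbitrary particle numbers. For any finite intra-species repulsion, almost all high-lying levels approach integers or half-integers. The half-integer proportion is a parity probability for Gaussian points in a plane, and for 3+1 atoms it equals $1-(6/\pi)\arcsin(1/3)$. The remaining levels realize every fraction: for each mixture of two ideal gases with four or more atoms, the energies are dense modulo the trap quantum. We also obtain the limiting distribution across the crossover to strong intra-species repulsion. All results are proved analytically.

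## Introduction

Impenetrable bosons in one dimension share their spectrum with free fermions [1]. In a harmonic trap their energies are therefore integers, once the zero-point energy is removed. Mixtures behave differently. Zinner *et al.* [2] solved the problem of two non-interacting $A$ bosons and one impenetrable $B$ atom and found a family of half-integer levels. They traced it to diffraction in triple collisions (see also [3]) and argued that fractional energies should be generic in larger systems. Their argument excludes wave functions built from free fermions, but does not determine the eigenvalues.

Dehkharghani *et al.* [4] then computed low-lying four-body levels, and ground states of up to ten atoms, and found non-integer values. Few-body spectra at finite couplings were mapped numerically in [5]. Exact solutions exist for hard-core particles whose masses generate a reflection group [6], but these do not include ideal components. To our knowledge there has been no proof that fractional levels occur for all particle numbers, nor a description of which fractions occur and how often.

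In this paper we answer these questions by following wave packets through one trap period. That phases along closed orbits govern eigenvalue clusters is a classical idea [7,8], and related spherical billiards are studied in [9]. The new points here are the link between these phases and random planar point sets, and a treatment of the corners at which three atoms meet. The corners produce all the other fractions. The analytical details are given in three appendices.

## Model

Take $N=N_A+N_B$ bosons of equal mass, with $N_A,N_B\ge1$ and $\hbar=m=\omega=1$. The Hamiltonian is

$$H=H_0+\sum_{i<j}g_{ij}\delta(x_i-x_j),\qquad H_0=\tfrac12\sum_j(-\partial_j^2+x_j^2-1),$$

with $g_{AB}=\infty$ and $g_{AA},g_{BB}\ge0$. The zero-point energy has been subtracted.

The ordering $w$ of the species along the line, for example $AABA$, is conserved. For each $w$ we have an operator $H_w$ on $\Omega=\{x_1<\dots<x_N\}$, defined through its quadratic form, with boundary conditions

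$$(\partial_{k+1}-\partial_k)\Psi=g_k\Psi\quad\text{on the wall }x_k=x_{k+1}.\tag{1}$$

Here $g_k$ is the coupling between the atoms in places $k$ and $k+1$, and $g_k=\infty$ means $\Psi=0$. We put $d_k=1$ if these two atoms are of different species and $d_k=0$ otherwise. An alternating ordering has all $d_k=1$, and hence the integer spectrum of free fermions.

Classically, a state is a set of points $z_j=q_j+ip_j$ in the phase plane, rotating as $z_j(t)=e^{-it}z_j$. Collisions only exchange labels. Suppose that no three points are collinear. Each ordered pair $(i,j)$ then gives one collision per period, at the time when $z_j(t)-z_i(t)$ points upwards. The relative speed is $|z_i-z_j|$. The collision occurs on wall $k_{ij}$, where $k_{ij}-1$ is the number of points to the left of the directed line from $z_i$ to $z_j$. Define

$$\Theta(z)=\frac1\pi\sum_{i\ne j}\arctan\frac{\gamma_{k_{ij}}}{|z_i-z_j|}.\tag{2}$$

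**Theorem 1.** *Fix $w$ and let $\Lambda\to\infty$. The couplings may depend on $\Lambda$, provided that $g_k/\sqrt{2\Lambda}\to\gamma_k\in[0,\infty]$. For every continuous function $\varphi$ of period one,*

$$\lim_{\Lambda\to\infty}\Lambda^{-N}\sum_{E\le\Lambda}\varphi(E)=\frac{\langle\varphi(\Theta)\rangle}{(N!)^2}.\tag{3}$$

*The sum runs over the levels of $H_w$ with multiplicity, and the average is over the unit ball of $\mathbb C^N$.*

The proof occupies the first two appendices. Taking $\varphi=1$ shows that all orderings contribute equally to the level count at leading order.

## Half-integer energy states

Now keep $g_{AA}$ and $g_{BB}$ fixed and finite. Then $\gamma_k=\infty$ if $d_k=1$, and $\gamma_k=0$ otherwise. Let $e_k$ be the number of ordered pairs with $k_{ij}=k$. These are standard invariants of the sequence of projections of a planar point set [10]. In particular, $e_1$ is the number of vertices of the convex hull, and

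$$e_k=e_{N-k},\qquad \sum_ke_k=N(N-1).$$

Eq. (2) becomes $\Theta=\frac12\sum_kd_ke_k$. This is invariant under scaling of $z$, so the uniform measure on the ball may be replaced by a Gaussian. Theorem 1 gives the following law.

**Theorem 2.** *Let $g_{AA},g_{BB}$ be finite and $0<\epsilon<1/4$. Among the levels of $H_w$ below $\Lambda$, the proportion within $\epsilon$ of $\mathbb Z+\frac12$ tends to*

$$h_w=\operatorname{Prob}\Big(\sum_kd_ke_k\text{ is odd}\Big),\tag{4}$$

*where $z_1,\dots,z_N$ are independent standard Gaussian points in the plane. The proportion within $\epsilon$ of $\mathbb Z$ tends to $1-h_w$.*

For the full spectrum, the half-integer proportion $h(N_A,N_B)$ is the mean of $h_w$ over all orderings.

For three atoms $e_1=e_2=3$. Thus $h_{AAB}=1$, $h_{ABA}=0$ and $h(2,1)=2/3$, in agreement with the exact solution of [2].

For four atoms, $(e_1,e_2,e_3)=(4,4,4)$ if the points are in convex position and $(3,6,3)$ otherwise. This is Sylvester's four-point problem. Four independent Gaussian points are in convex position with probability $(6/\pi)\arcsin(1/3)$ [11]. Evaluating Eq. (4) for each ordering gives

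$$h(3,1)=h_{AAAB}=h_{AABA}=1-\frac6\pi\arcsin\frac13\approx0.351,\qquad h(2,2)=0.$$

So almost all high-lying 2+2 levels are close to integers, although the low-lying ones are visibly fractional [4]. For an impurity at the edge of an arbitrarily large gas, $h_w$ is the probability that a Gaussian polygon has an odd number of vertices.

We can also decide when both families are present. Put $c_k=d_k+d_{N-k}$ modulo 2. Then *$0<h_w<1$ if and only if the $c_k$ are not all equal.*

To see this, suppose that $c_k\ne c_{k+1}$. Choose a configuration with exactly one collinear triple, having $k-1$ points on one side of its line. Moving the middle point across the line interchanges the wall sequences $(k,k+1,k)$ and $(k+1,k,k+1)$. The same happens for walls $N-k-1$ and $N-k$ half a period later. The sum in Eq. (4) changes by $c_k+c_{k+1}=1$ modulo 2, so both parities occur on open sets.

Conversely, if all $c_k=0$ the sum is even, because $e_k=e_{N-k}$ and, for even $N$, $e_{N/2}$ is even. If all $c_k=1$ the sum equals $N(N-1)/2$.

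The criterion is met by $A^{N_A}B^{N_B}$ when $N_A\ne N_B$ and $N\ge4$, and by $A^{n-1}B^nA$ when $N_A=N_B=n\ge3$. Hence **$0<h(N_A,N_B)<1$ for every mixture of three or more atoms except 2+2.**

## Order of limits

If $g_{AA}=g_{BB}=\infty$, every level is an integer. Theorem 2 shows that for any finite value, however large, the proportion $h_w$ survives at high energy. When $h_w>0$, the two limits therefore do not commute.

Theorem 1 describes the transition between them. Let $g_{AA}=g_{BB}=\gamma\sqrt{2\Lambda}$. For $AAB$,

$$\Theta=\frac32+\frac1\pi\sum_{i<j}\arctan\frac{\gamma}{|z_i-z_j|},$$

which rises from $3/2$ to $3$ as $\gamma$ goes from $0$ to $\infty$. An interpolation between these values appears in the model of [2], which is exact only at the end points. Eq. (3) is exact at high energy for every $\gamma$ and every $N$.

For $0<\gamma<\infty$ and a non-alternating ordering, $\Theta$ decreases strictly along each generic ray from the origin, since every wall is hit during a period. The limiting distribution then gives zero weight to any single value, so the sharp peaks of Theorem 2 disappear.

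## Arbitrary fractions

Theorem 2 leaves room for exceptional levels of zero density. There are none for three atoms with $g_{AA}=0$. From four atoms on, they fill the gaps completely. Write $\{E\}$ for the fractional part of $E$.

**Theorem 3.**

*(a) Let $N\ge5$ and let $g_{AA},g_{BB}$ be finite. For every non-alternating ordering, the numbers $\{E\}$ are dense in $[0,1]$.*

*(b) Let $N=4$ and $g_{AA}=g_{BB}=0$. For $AABB$ and $ABBA$ the numbers $\{E\}$ are dense in $[0,1]$. Their closure contains $[0,\frac12]$ for $AABA$ and $[\frac12,1]$ for $AAAB$.*

The other non-alternating four-body orderings follow by reflection and by exchange of the species. Consequently, **for all $N_A,N_B\ge1$ with $N\ge4$, the spectrum of two mutually impenetrable ideal Bose gases is dense modulo $\hbar\omega$.** No finite collection of equally spaced ladders with integer spacing can contain it, in contrast with the three-body solution.

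The mechanism is that a fast triple collision multiplies a wave packet by the sign of an impact parameter. Two such collisions can involve canonically conjugate impact parameters. The product of the two sign operators then has the whole unit circle as its spectrum. The third appendix gives the proof.

Published four-body energies fit the two half-intervals in (b). The 3+1 levels tabulated in [4] belong to the ordering $AABA$, and in our convention they are $4.143$, $7.263$, $8.023$ and $10.354$. The $AAAB$ ground state is $E\approx1.826$, where $E(E+1)\approx5.159$ is the lowest Dirichlet eigenvalue of the spherical triangle with three angles $2\pi/3$ [12].

## Detection

The proportion $h$ fixes the one-period return amplitude of a hot sample. Summation by parts in Eq. (3) gives

$$\lim_{\beta\to0}\frac{\operatorname{Tr}e^{-\beta H}e^{-2\pi iH}}{\operatorname{Tr}e^{-\beta H}}=1-2h(N_A,N_B).$$

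The limit is $-1/3$ for 2+1 atoms, about $0.298$ for 3+1, and $1$ for 2+2. An interferometric measurement of this amplitude would test Theorem 2 without resolving individual levels.

## Outlook

The proofs use only the list of couplings $g_k$. They therefore extend to more components, and to Bose–Fermi mixtures if one sets $d_k=1$ between identical fermions.

Our results concern the spectrum as a whole and do not locate individual levels such as the ground state. We have also not proved that every 3+1 level lies in the half-interval assigned to its ordering, although the values quoted above suggest it.

## Appendix - Propagation over one trap period

Let $U_0(t)=e^{-itH_0}$, so that $U_0(2\pi)=1$. Define the displacement operator $W$, and the map $J$ that folds $\mathbb R^N$ onto $\Omega$, by

$$W(z)f(x)=e^{ip\cdot(x-q/2)}f(x-q),\qquad J\psi(x)=\sum_{\pi\in S_N}\psi(\pi x).$$

Direct differentiation gives

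$$(i\partial_t-H_0)W(\lambda z(t))f_t=W(\lambda z(t))(i\partial_t-H_0)f_t.\tag{5}$$

Put $\Phi_\lambda(t)=JW(\lambda z(t))$ and $\Phi_\lambda=\Phi_\lambda(0)$. These operators have norm at most $\sqrt{N!}$.

Fix $z$ with distinct real parts $q_j$. Collinear triples are now allowed. Let $0<t_1<\dots<t_n<2\pi$ be the times at which some of the $q_j(t)$ coincide.

At time $t_m$, divide the atoms into groups with equal $q_j(t_m)$, and order the groups by this value. For $y\in\mathbb R^N$, order the atoms within each group by the straight lines $\tau\mapsto y_j+\tau p_j(t_m)$. For almost every $y$ these lines cross two at a time. A crossing of $i$ and $j$ in places $k,k+1$ of the overall order is assigned the factor

$$\exp\big[-2i\arctan(\gamma_k/|z_i-z_j|)\big].$$

Let $\sigma_m$ be multiplication by the product of these factors, regarded as a function of $y$, and set

$$M=U_0(2\pi-t_n)\,\sigma_n\cdots U_0(t_2-t_1)\,\sigma_1\,U_0(t_1).$$

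**Proposition.** *If $\lambda\to\infty$ and $g_k/\lambda\to\gamma_k$, then for every $f\in L^2(\mathbb R^N)$,*

$$\|\Phi_\lambda f\|\to\|f\|,\qquad \|e^{-2\pi iH_w}\Phi_\lambda f-\Phi_\lambda Mf\|\to0.\tag{6}$$

*Proof.* For compactly supported $f$ and large $\lambda$, the displaced function lies in a single ordering region. This gives the first limit, which extends to all $f$ by density.

For the second, put $t_m^\pm=t_m\pm T/\lambda$. Also put $t_0=t_0^+=0$ and $t_{n+1}=t_{n+1}^-=2\pi$. We show that

$$e^{-i(t_{m+1}^--t_m^+)H_w}\Phi_\lambda(t_m^+)f-\Phi_\lambda(t_{m+1}^-)U_0(t_{m+1}-t_m)f,\tag{7}$$

$$e^{-i(t_m^+-t_m^-)H_w}\Phi_\lambda(t_m^-)f-\Phi_\lambda(t_m^+)\sigma_mf\tag{8}$$

tend to zero in norm, in the sense of $\lim_{T\to\infty}\limsup_{\lambda\to\infty}$. Chaining these steps proves Eq. (6).

Both expressions are linear and uniformly bounded in $f$, so it suffices to treat a set of $f$ with dense span. We use Duhamel's bound: a function $\psi_t$ in the domain of $H_w$ differs from the exact evolution by at most $\int\|(i\partial_t-H_w)\psi_t\|\,dt$.

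*Free flight.* Let $f$ be a Schwartz function and $f_t=U_0(t-t_m)f$. Relabel the atoms so that $q(t)\in\Omega$ for $t_m<t<t_{m+1}$. Choose a smooth $\eta$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$, and set

$$\chi=\prod_{i<j}\eta(x_j-x_i),\qquad \psi_t=\chi\,W(\lambda z(t))f_t.$$

This function vanishes near the walls, so it lies in the domain.

Let $r(t)=\lambda\min_{i<j}(q_j(t)-q_i(t))$. The zeros of $q_j-q_i$ are simple, so for some $c>0$,

$$r(t)\ge c\lambda\min(t-t_m,\ t_{m+1}-t),$$

and $r\ge c\lambda$ near $t=0$ and $t=2\pi$. Wherever $\chi\ne1$ we have $|x-\lambda q(t)|\ge(r-2)/\sqrt2$. The functions $f_t$ are bounded in Schwartz space, so Eq. (5) yields

$$\|(i\partial_t-H_w)\psi_t\|=\tfrac12\|[\Delta,\chi]W(\lambda z(t))f_t\|\le K\lambda(1+r)^{-2},$$

with $K$ independent of $\lambda$ and $T$. The integral over $[t_m^+,t_{m+1}^-]$ is $O(1/T)$. At the two ends, $\|\psi_t-\Phi_\lambda(t)f_t\|=O(1/T)$ by the same decay. Since $f_t$ is continuous in $t$, this settles (7).

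*Collisions.* Write $t=t_m+\tau/\lambda$ and $x=\lambda q(t)+y$, with $|\tau|\le T$ and $y$ bounded. Different groups are a distance of order $\lambda$ apart. Within a group,

$$x_i-x_j=y_i-y_j+\tau\,[p_i(t_m)-p_j(t_m)]+O(\lambda^{-2}).$$

The limiting crossing times $\tau_{ij}(y)$ are distinct linear forms in $y$. Take $f$ smooth and supported in a ball so small that their ranges over the ball are disjoint. Such functions have dense span.

For large $T$ and $\lambda$, the window $|\tau|\le T$ splits into subintervals, in each of which the packet passes completely through one hyperplane $x_i=x_j$ and meets no other. Consider one subinterval. Relabel so that the packet starts in $\Omega$ and crosses wall $k$.

Let $\phi=W(\lambda z(t))f$, and let $\tilde\phi$ be its image under $x_k\leftrightarrow x_{k+1}$. Put $\mathcal D=\partial_{k+1}-\partial_k$ and $v=\lambda|z_k-z_{k+1}|$. Using the familiar intertwining factor of the delta Bose gas [13], define on $\Omega$

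$$\psi=\frac{g_k+\mathcal D}{g_k-iv}\,(\phi-\tilde\phi),$$

where the fraction means 1 if $g_k=\infty$. The function $(\mathcal D^2-g_k^2)(\phi-\tilde\phi)$ is odd under the exchange, so $\psi$ satisfies Eq. (1) exactly. It vanishes near all other walls.

In norm, $\mathcal D\phi=-iv\phi+O(1)$ and $\mathcal D\tilde\phi=iv\tilde\phi+O(1)$. Hence

$$\psi=\phi+\frac{v-ig_k}{v+ig_k}\,\tilde\phi+O(1/\lambda).\tag{9}$$

By Eq. (5), $(i\partial_t-H_0)\phi=-W(\lambda z(t))H_0f$. This has norm $O(1)$, and $\mathcal D$ applied to it has norm $O(\lambda)$. The commutator $[\mathcal D,H_0]=x_{k+1}-x_k$ is bounded on the support, and $|g_k-iv|\ge\max(g_k,v)$. Therefore $\|(i\partial_t-H_w)\psi\|=O(1)$ uniformly in $g_k$, and the Duhamel error is $O(1/\lambda)$.

At the start of the subinterval, $\tilde\phi=0$ and $\phi=\Phi_\lambda(t)f$ on $\Omega$. At its end, $\phi=0$ and $\tilde\phi=\Phi_\lambda(t)f$. The coefficient in Eq. (9) is $e^{-2i\arctan(g_k/v)}$, which tends to the factor assigned to this crossing. Multiplying over the subintervals settles (8). ∎

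**A pair moving together.** For four atoms we need the case $z_1=z_2$, with all $g_k\in\{0,\infty\}$ and the other points distinct. Only times at which other pairs meet now count as collision times. The proposition holds for $f\in L^2(\{y_1<y_2\})$, extended by zero, with one change. While the pair occupies places $k,k+1$, the evolution $U_0$ is replaced by the half-space oscillator evolution with the Neumann or Dirichlet condition of wall $k$.

Indeed, in the free-flight step take $f$ to be the restriction of a Schwartz function that is respectively even or odd under $y_1\leftrightarrow y_2$. Omit the pair from $\chi$ and from $r(t)$. Both $\chi$ and $W(\lambda z(t))$ commute with this exchange, so $\psi_t$ obeys the condition on wall $k$ exactly and the estimates are unchanged. In the collision step, choose the balls inside $\{y_1<y_2\}$. Since $x_2-x_1=y_2-y_1$, the pair does not collide during the window, and that step is also unchanged.

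## Appendix - Counting the levels

We prove Theorem 1. By linearity we may assume $0\le\varphi\le1$. Put $\lambda=\sqrt{2\Lambda}$ and $G=\mathbf 1_{H_w\le\Lambda}\,\varphi(H_w)$. Let $f_0$ be the normalized ground state of $H_0$, and let $u_z$ be the restriction of $W(\lambda z)f_0$ to $\Omega$. Completeness of coherent states gives

$$\Lambda^{-N}\operatorname{Tr}G=\pi^{-N}\int\langle u_z,Gu_z\rangle\,d^Nq\,d^Np.\tag{10}$$

Take $z$ with $|z|<1$, $q\in\Omega$ and no collinear triple. Each $\sigma_m$ is then constant, so $M=e^{-2\pi i\Theta(z)}$. Since $\|u_z-\Phi_\lambda f_0\|\to0$, the proposition gives

$$\|u_z\|\to1,\qquad\|(e^{-2\pi iH_w}-e^{-2\pi i\Theta(z)})u_z\|\to0.$$

With the cutoff $\chi$ used above, we also have $\|u_z-\chi u_z\|\to0$ and

$$\|(H_w-\Lambda|z|^2)\chi u_z\|=O(\lambda)=o(\Lambda).$$

The spectral measure of $u_z$ thus concentrates on energies that lie below $\Lambda$ and are close to $\Theta(z)$ modulo one. Hence $\langle u_z,Gu_z\rangle\to\varphi(\Theta(z))$.

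The region $\{|z|<1,\ q\in\Omega\}$ has volume $\pi^N/(N!)^2$, and $\Theta$ is invariant under relabelling. The integrand in Eq. (10) is non-negative, so Fatou's lemma gives

$$\liminf\Lambda^{-N}\sum_{E\le\Lambda}\varphi(E)\ge\frac{\langle\varphi(\Theta)\rangle}{(N!)^2}.\tag{11}$$

The same inequality holds for $1-\varphi$.

On the other hand, the min-max principle bounds the levels of $H_w$ from below by those with all $g_k=0$. These are the ideal Bose gas levels $\sum_{k=1}^Nk\,n_k$ with integers $n_k\ge0$. Their number below $\Lambda$ is asymptotic to $\Lambda^N/(N!)^2$. This upper bound equals the sum of the lower bounds (11) for $\varphi$ and $1-\varphi$. Both are therefore attained as limits, which proves Eq. (3). ∎

## Appendix - Triple collisions

We prove Theorem 3. The couplings are now fixed, so a crossing on wall $k$ contributes $(-1)^{d_k}$.

Let $\zeta$ belong to the spectrum of the unitary operator $M$. Choose a unit vector $f$ with $\|(M-\zeta)f\|<\epsilon$. By Eq. (6), for large $\lambda$,

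$$\|(e^{-2\pi iH_w}-\zeta)\Phi_\lambda f\|<2\epsilon\|\Phi_\lambda f\|.$$

Thus **the spectrum of $M$ lies in the closure of the set of numbers $e^{-2\pi iE}$.** It remains to choose $z$ well. Shifting the origin of time only conjugates $M$, so we may place the first collision at $t=0$.

**Two transforms.** Let $\mathcal C$ and $\mathcal S$ be the unitary cosine and sine transforms on $L^2(0,\infty)$, with $\mathcal C^2=\mathcal S^2=1$. On the Mellin modes $y^{-s}$, with $s=\frac12+i\nu$,

$$\mathcal Cy^{-s}=\sqrt{2/\pi}\,\Gamma(1-s)\sin\tfrac{\pi s}2\;y^{s-1},\qquad \mathcal Sy^{-s}=\sqrt{2/\pi}\,\Gamma(1-s)\cos\tfrac{\pi s}2\;y^{s-1}.$$

The Mellin transform therefore turns $\mathcal{CS}$ into multiplication by

$$\cot\frac{\pi s}{2}=\frac{1-i\tanh(\pi\nu/2)}{1+i\tanh(\pi\nu/2)},\qquad\nu\in\mathbb R.$$

Its spectrum is the closed right half of the unit circle, and so is that of its inverse $\mathcal{SC}$.

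The Fourier transform on the line acts as $\mathcal C$ on even functions and as $-i\mathcal S$ on odd ones. Hence $\operatorname{sgn}(-i\partial_y)\operatorname{sgn}(y)$ acts as $-i\mathcal{CS}$ on even functions and as $i\mathcal{SC}$ on odd ones. Its spectrum is the whole circle. This fact about half-line projections of position and momentum is known [14].

**Five or more atoms.** A non-alternating ordering has an index $k$ with $d_k\ne d_{k+1}$. Write $k-1=n_1+n_2$ with $0\le n_1\le2$ and $0\le n_2\le N-5$. Choose the points as follows.

- Put $z_1=0$.
- Put $z_2,z_3$ on the imaginary axis and $z_4,z_5$ on the real axis. Of each two, $n_1$ lie on the negative half-axis and the rest on the positive one.
- Put $n_2$ of the remaining points in the open third quadrant, and the others in the open first quadrant.

For a generic such choice, the only collinear triples are $(1,2,3)$ and $(1,4,5)$. They collide on walls $k,k+1$ at $t=0$ and $t=\pi/2$, respectively. They collide again on walls $N-k-1,N-k$ at $t=\pi$ and $t=3\pi/2$. All other collisions contribute constant signs.

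Three lines $y_j+\tau p_j$, with $j=i,l,n$ and distinct slopes, meet in one point exactly when

$$\ell(y)=(p_l-p_n)y_i+(p_n-p_i)y_l+(p_i-p_l)y_n=0.$$

The sign of $\ell$ decides whether the wall sequence is $(k,k+1,k)$ or $(k+1,k,k+1)$. The corresponding factors are $(-1)^{d_{k+1}}$ and $(-1)^{d_k}$. A triple collision therefore contributes $\pm\operatorname{sgn}\ell(y)$ if its two walls differ in type, and a constant sign otherwise.

Write $\ell=a\cdot y$ for the first triple and $\ell=b\cdot y$ for the second. Half a period later each form only changes sign. Each has three non-zero coefficients, and the two triples share exactly one atom, so $a\cdot b\ne0$. Using

$$U_0(-t)\,y\,U_0(t)=y\cos t-i\sin t\,\nabla,$$

we obtain

$$M=\pm(\operatorname{sgn}P\,\operatorname{sgn}X)^\kappa,\qquad X=a\cdot y,\quad P=-i\,b\cdot\nabla.$$

Here $\kappa=2$ if $d_{N-k-1}\ne d_{N-k}$, and $\kappa=1$ otherwise.

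Take as coordinates $X$ and $N-1$ independent linear forms that vanish on $b$. Then $P=-i(a\cdot b)\partial_X$. By the one-dimensional result above, the spectrum of $M$ is the whole circle. This proves (a).

**Four atoms.** Take $z=(0,0,1,i)$, so that $q_3=\cos t$ and $q_4=\sin t$ while the pair stays at the origin. The crossings are:

| Time | $0$ | $\pi/4$ | $\pi/2$ | $\pi$ | $5\pi/4$ | $3\pi/2$ |
|---|---|---|---|---|---|---|
| Walls | 1, 2 | 3 | 2, 1 | 3, 2 | 1 | 2, 3 |

They do not depend on $y$, and their total sign is $(-1)^{d_1+d_3}$.

During the four quarter periods, the pair sits at walls $1,2,3,2$ in turn. A quarter period of its relative motion at wall $k$ is $F_k=\mathcal C$ if $d_k=0$, and $F_k=-i\mathcal S$ if $d_k=1$. The other three coordinates evolve freely for a time $2\pi$, which gives the identity. Therefore

$$M=(-1)^{d_1+d_3}F_2F_3F_2F_1\otimes1.$$

| Ordering | $(d_1,d_2,d_3)$ | $M$ | Spectrum |
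|---|---|---|---|
| $AAAB$ | $(0,0,1)$ | $i\mathcal{CS}$ | upper half circle |
| $AABA$ | $(0,1,1)$ | $-i\mathcal{SC}$ | lower half circle |
| $AABB$ | $(0,1,0)$ | $-(\mathcal{SC})^2$ | whole circle |
| $ABBA$ | $(1,0,1)$ | $-(\mathcal{CS})^2$ | whole circle |

The number $e^{-2\pi iE}$ lies in the open lower half circle exactly when $0<\{E\}<\frac12$, and in the open upper half circle exactly when $\frac12<\{E\}<1$. This proves (b). ∎
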